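# A short proof of the Farber–Fromm classification of polygon spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber and Fromm proved that, for $d\ge 3$, the mod 2 cohomology ring of the space of closed polygons in $\mathbb R^d$ with generic side lengths determines the chamber of the length vector up to permutation. We give a short, self-contained proof. One Gysin sequence replaces the Morse–Bott and intersection-theoretic computation of the ring. Gaussian elimination replaces Gubeladze's isomorphism theorem for monoid rings.

## 1. Introduction

Let $\ell=(l_1,\dots,l_n)$ be a vector of positive reals, let $S=S^{d-1}$, and put
$$E_d(\ell)=\Big\{u\in S^n:\ \sum_i l_iu_i=0\Big\}.$$
The group $O(d)$ acts diagonally on this space. Rescaling $\ell$ changes nothing, so we assume $\sum l_i=1$.

Write $\ell(J)=\sum_{i\in J}l_i$. A set $J\subset\{1,\dots,n\}$ is *long* if $\ell(J)>\frac12$. The vector $\ell$ is *generic* if $\ell(J)\neq\frac12$ for all $J$. Two generic vectors lie in the *same chamber* if they have the same long sets.

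If $\ell$ is generic and $u\in E_d(\ell)$, then the $u_i$ do not all lie on one line through the origin. So the hyperplanes $u_i^\perp$ span $\mathbb R^d$, and $0$ is a regular value of $u\mapsto\sum l_iu_i$. Thus $E_d(\ell)$ is a closed smooth submanifold of $S^n$, possibly empty.

All cohomology has coefficients in $\mathbb F_2$. We put
$$m=d-1,\qquad R(X)=\bigoplus_{k\ge0}H^{km}(X).$$

**Theorem** (Farber–Fromm [FF]). *Let $d\ge3$ and let $\ell,\ell'\in\mathbb R^n_{>0}$ be generic. The following are equivalent.*

- (a) *$E_d(\ell)$ and $E_d(\ell')$ are $O(d)$-equivariantly diffeomorphic.*
- (b) *$H^*(E_d(\ell))$ and $H^*(E_d(\ell'))$ are isomorphic as graded rings.*
- (c) *$R(E_d(\ell))$ and $R(E_d(\ell'))$ are isomorphic as rings.*
- (d) *For some permutation $\sigma$, the vectors $\ell$ and $\sigma(\ell')=(l'_{\sigma(1)},\dots,l'_{\sigma(n)})$ lie in the same chamber.*

The isomorphism in (c) need not preserve degrees. The implications (a)⇒(b)⇒(c) are immediate. We prove (d)⇒(a) in §2 and (c)⇒(d) in §§3–4.

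### Previous work

The question goes back to Walker [Wa]. For planar and spatial polygons modulo rotations it was settled by Farber, Hausmann and Schütz [FHS1] and Schütz [Sc].

The proof of the theorem in [FF] (see also [Fro]) has four stages.

1. It finds the critical manifolds and indices of $-|\sum l_iu_i|^2$ on $S^n$.
2. It develops a lacunary principle for Morse–Bott functions, which gives a homology basis of $S^n\setminus E_d(\ell)$.
3. It uses intersection numbers and dual bases to obtain a monomial presentation of $R(E_d(\ell))$.
4. It quotes Gubeladze's theorem [Gu] that a quotient of a polynomial ring by a monomial ideal determines the ideal up to renaming the variables.

Analogous theorems hold for chain spaces [FHS2] and for big polygon spaces [Fra]. In the latter setting Franz shortens the index computation and proves perfection by a symmetry argument. Both papers still use Morse theory and quote Gubeladze's theorem. Hausmann [Ha, §10.3] gives a textbook account of the subject. I know of no earlier proof that avoids these two tools.

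### What is new

The theorem and the presentation of the ring (Corollary 4 below) are due to Farber and Fromm. The new contribution is the proof, which rests on two observations.

- **Stages 1–3 can be replaced by deleting diagonals.** The space $E_d(\ell)$ is a deformation retract of the complement of the long diagonals in $S^n$. Delete these diagonals one at a time. Each deleted piece is homotopy equivalent to $S$, so each deletion imposes just one relation on the ring. The retraction also gives the diffeomorphism in (a), so no separate cobordism argument is needed.
- **Stage 4 can be replaced by Gaussian elimination.** Once the lengths are sorted, the ideal of relations is invariant under triangular changes of variables. Any isomorphism can therefore be reduced to a permutation matrix.

The ingredients are classical. The retraction comes from the conformal barycenter of Douady and Earle [DE]. It was applied to polygons by Kapovich and Millson [KM], and in all dimensions by Cantarella and Schumacher [CS]. We prove what we need about it by calculus in the unit ball. The deletion of diagonals is modelled on Kirwan's stratification for points on the projective line [Ki]. Triangular invariance is familiar from algebraic shifting [Ka], and the elimination is the Bruhat decomposition.

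Beyond calculus and linear algebra, we use only the Künneth formula and the textbook facts on the Gysin sequence stated in §3.

## 2. Closing a polygon

Fix a generic $\ell$ and write $E=E_d(\ell)$. Put
$$\Delta_L=\{u\in S^n: u_i=u_j\text{ for all }i,j\in L\},\qquad U=S^n\setminus\bigcup_{L\text{ long}}\Delta_L .$$
The open set $U$ depends only on the chamber of $\ell$. It contains $E$, by the triangle inequality.

Let $B\subset\mathbb R^d$ be the open unit ball. For $a\in B$ and $p\in S$ define
$$T_a(p)=(1-|a|^2)\frac{p-a}{|p-a|^2}-a .$$
By the intersecting chords theorem, $-T_a(p)$ is the other end of the chord from $p$ through $a$. So $-T_a$ is an involution of $S$. Clearly $T_0=\mathrm{id}$, and $T_{ga}(gp)=gT_a(p)$ for $g\in O(d)$. Taking $g=-1$ gives
$$T_{-a}(T_ap)=-T_a(-T_ap)=p .$$
We let $T_a$ act coordinatewise on $S^n$. It preserves $U$ because it is a bijection of $S$.

**Lemma 1** (conformal barycenter). *For each $u\in U$ there is exactly one $a=a(u)\in B$ with $T_au\in E$. It depends smoothly on $u$.*

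*Proof.* Consider the function
$$F(a)=\sum_i l_i\log|u_i-a|^2-\log(1-|a|^2),\qquad a\in B.$$
Write $\lambda=1-|a|^2$ and $v_i=T_a(u_i)$, so that $(u_i-a)/|u_i-a|^2=(v_i+a)/\lambda$. Then
$$\nabla F(a)=-\frac2\lambda\sum_i l_iv_i .$$
Thus $T_au\in E$ exactly when $a$ is a critical point of $F$.

*The sublevel sets of $F$ are compact.* Let $a\to p\in S$ and put $\mu=\ell(\{i:u_i=p\})$. We have $\mu<\frac12$ because $u\in U$ and $\ell$ is generic. Since $|p-a|\ge1-|a|$,
$$F(a)\ge(2\mu-1)\log(1-|a|)-O(1)\longrightarrow+\infty .$$

*Every critical point is a nondegenerate local minimum.* For a unit vector $\xi$,
$$\begin{aligned}
\tfrac12\,\partial_\xi^2F&=\sum_i l_i\Big(\frac1{|u_i-a|^2}-\frac{2\langle u_i-a,\xi\rangle^2}{|u_i-a|^4}\Big)+\frac1\lambda+\frac{2\langle a,\xi\rangle^2}{\lambda^2}\\
&=\frac1{\lambda^2}\Big(\sum_i l_i\big(|v_i+a|^2-2\langle v_i+a,\xi\rangle^2\big)+1-|a|^2+2\langle a,\xi\rangle^2\Big).
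\end{aligned}$$
At a critical point $\sum l_iv_i=0$, so the cross terms vanish and
$$\tfrac12\,\partial_\xi^2F=\frac2{\lambda^2}\Big(1-\sum_i l_i\langle v_i,\xi\rangle^2\Big).$$
This is positive, since $v\in E$ and so the $v_i$ do not all lie in $\{\pm\xi\}$.

By the first fact, every forward trajectory of $-\nabla F$ accumulates at a critical point. By the second, every critical point attracts a neighbourhood of itself. The basins of attraction therefore partition $B$ into nonempty open sets. As $B$ is connected, there is exactly one critical point. It is nondegenerate, so it depends smoothly on $u$ by the implicit function theorem. ∎

**Corollary 2.** *$E$ is a deformation retract of $U$, and (d) implies (a).*

*Proof.* Define $P:U\to E$ by $P(u)=T_{a(u)}u$. This map is smooth. By uniqueness in Lemma 1, it is $O(d)$-equivariant, and $a(u)=0$ for $u\in E$. Hence $T_{t\,a(u)}u$, for $0\le t\le1$, is a deformation retraction of $U$ onto $E$.

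Now assume (d). Permuting coordinates is an equivariant diffeomorphism, so we may suppose that $\ell$ and $\ell'$ lie in the same chamber. They then have the same $U$, and we get a second retraction $P':U\to E'=E_d(\ell')$.

Let $u\in E$ and write $P'(u)=T_bu$. Then $T_{-b}P'(u)=u\in E$, so $P(P'(u))=u$ by uniqueness. By symmetry, $P'|_E$ and $P|_{E'}$ are mutually inverse equivariant diffeomorphisms. ∎

## 3. The ring

We recall the Gysin sequence (see [MS, §§10–11] and [Br, §VI.11]). Let $N$ be a submanifold of codimension $c$ in a manifold $M$, closed as a subset. The Thom isomorphism turns the cohomology sequence of $(M,M\setminus N)$ into an exact sequence
$$H^{q-c}(N)\xrightarrow{\ \iota_!\ }H^q(M)\longrightarrow H^q(M\setminus N)\longrightarrow H^{q-c+1}(N).\tag{1}$$
Here $\iota_!(\alpha|_N)=\alpha\cdot\iota_!(1)$ for $\alpha\in H^*(M)$, and $\iota_!(1)$ is the *dual class* of $N$. Dual classes are compatible with restriction to open subsets, and they multiply under transverse intersection.

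By the Künneth formula,
$$\Lambda:=H^*(S^n)=R(S^n)=\mathbb F_2[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2),$$
where $x_i$ has degree $m$ and comes from the $i$-th factor. The diagonal $\{u_i=u_j\}$ has dual class $x_i+x_j$. For any $j\in L$, the submanifold $\Delta_L$ is the transverse intersection of these diagonals over $i\in L\setminus\{j\}$. Its dual class is therefore
$$w_L=\prod_{i\in L\setminus\{j\}}(x_i+x_j).$$

**Proposition 3.** *For $d\ge3$ we have $R(E)\cong R(U)\cong\Lambda/(w_L: L\text{ long})$.*

*Proof.* The first isomorphism follows from Corollary 2. For the second, start with $S^n$ and delete the $\Delta_L$ with $L$ long one at a time, in order of nonincreasing $|L|$. Let $M$ be the open set that remains just before $\Delta_L$ is deleted, and let $N=M\cap\Delta_L$. It suffices to show that $R(M)\to R(M\setminus N)$ is onto, with kernel generated by $w_L$.

Fix $j\in L$. We claim that
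$$N=\{u\in\Delta_L:\ u_i\ne u_j\text{ for all }i\notin L\}.$$
Let $u\in\Delta_L$. If $u_i=u_j$ for some $i\notin L$, then $u$ lies in $\Delta_{L\cup\{i\}}$, which has already been deleted. Conversely, suppose $u$ lies in a previously deleted $\Delta_K$. Then $K\not\subset L$, and $K$ meets $L$ because both sets are long. So $u_i=u_j$ for any $i\in K\setminus L$. This proves the claim.

Slide each $u_i$ with $i\notin L$ along the unique shortest arc to $-u_j$. This shows that $u\mapsto u_j$ is a homotopy equivalence $N\to S$. Hence $H^*(N)$ has basis $1,x_j$, in degrees $0$ and $m$.

Apply (1) with $c=m(|L|-1)$ and $q$ divisible by $m$. Since $m\ge2$, the degree $q-c+1$ is not divisible by $m$, so the last group vanishes. Thus $R(M)\to R(M\setminus N)$ is onto. Its kernel is spanned by $\iota_!(1)=w_L$ and $\iota_!(x_j)=x_jw_L$, so it is the ideal generated by $w_L$. ∎

Let $V=H^m(S^n)$. Every element of $V$ has square zero, so every linear automorphism of $V$ extends to a ring automorphism of $\Lambda$. As in [FF], we change basis in $V$:
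$$z_0=x_n,\qquad z_i=x_i+x_n\quad(1\le i<n).$$
The monomials $z_J=\prod_{i\in J}z_i$, for $J\subset\{0,\dots,n-1\}$, form a basis of $\Lambda$. We set $l_0=0$, so that $\ell(J)$ is defined for these sets.

**Corollary 4.** *If $d\ge 3$ and $l_1\le\dots\le l_n$, then $R(E)\cong\Lambda/I$, where*
$$I=\operatorname{span}\{z_J:\ \ell(J)+l_n>\tfrac12\}.\tag{2}$$

*Proof.* If $n\in L$, take $j=n$ to get $w_L=z_{L\setminus\{n\}}$. For $L$ long, these monomials generate $I$ as an ideal. If $L$ is long and $n\notin L$, then
$$w_L=\prod_{i\in L\setminus\{j\}}(z_i+z_j)=\sum_{i\in L}z_{L\setminus\{i\}} .$$
Each term lies in $I$, because $\ell(L)-l_i+l_n\ge\ell(L)>\frac12$. ∎

## 4. Recovering the chamber

We prove (c)⇒(d). We may assume that $\ell$ and $\ell'$ are both nondecreasing. Let $I$ and $I'$ be their ideals (2). By (c), there is a ring isomorphism $\varphi:\Lambda/I\to\Lambda/I'$.

**Step 1: some $g\in GL(V)$ satisfies $gI=I'$.**

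In each quotient, the ideal $\mathfrak n$ of nilpotent elements is the part of positive degree. Each quotient is generated in degree $m$, so $\mathfrak n^k/\mathfrak n^{k+1}$ is its part of degree $km$. Replacing $\varphi$ by the map it induces on $\bigoplus_k\mathfrak n^k/\mathfrak n^{k+1}$, we may assume that $\varphi$ preserves degrees.

Let $\rho$ and $\rho'$ be the two quotient maps. Then $\varphi\rho$ and $\rho'$ restrict to linear surjections from $V$ onto the same vector space. So $\rho'g=\varphi\rho$ on $V$ for some $g\in GL(V)$. Since $V$ generates $\Lambda$, this identity holds on all of $\Lambda$. Taking kernels gives $gI=I'$.

**Step 2: some permutation $\pi$ of $z_0,\dots,z_{n-1}$ satisfies $\pi I=I'$.**

For $i<j$, let $\tau_{ij}\in GL(V)$ send $z_i$ to $z_i+z_j$ and fix the other basis vectors. If $i\in J$ and $j\notin J$, then
$$\tau_{ij}z_J=z_J+z_{(J\setminus\{i\})\cup\{j\}} .$$
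Otherwise $\tau_{ij}z_J=z_J$. Since $l_i\le l_j$ and $l'_i\le l'_j$, formula (2) shows that $\tau_{ij}$ preserves both $I$ and $I'$. So the equation $gI=I'$ survives multiplication of $g$ by $\tau_{ij}$ on either side.

In the matrix of $g$, we may therefore add any row to a row below it, and any column to a column to its left. Use the rightmost $1$ in the top row to clear the rest of its row and column. Repeat on the invertible matrix formed by the remaining rows and columns. The result is a permutation matrix $\pi$ with $\pi I=I'$.

**Step 3: the chambers agree.**

Regard $\pi$ as a permutation of $\{0,\dots,n-1\}$, so that $z_J\in I$ if and only if $z_{\pi(J)}\in I'$.

Since $l_0=l'_0=0$, membership of $z_J$ in either ideal does not depend on whether $0\in J$. Hence membership in $I'$ also does not depend on whether $\pi(0)\in J$. Exchanging $0$ and $\pi(0)$ therefore preserves $I'$, and we may assume $\pi(0)=0$.

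Define $\sigma(i)=\pi(i)$ for $1\le i<n$, and $\sigma(n)=n$. By (2), a set $L\subset\{1,\dots,n\}$ containing $n$ is long for $\ell$ if and only if $\sigma(L)$ is long for $\ell'$. For a generic vector, a set is long exactly when its complement is not. So the same equivalence holds for sets not containing $n$. Thus $\ell$ and $\sigma(\ell')$ lie in the same chamber, and the theorem is proved. ∎

The empty polygon space needs no separate treatment. If $\{n\}$ is long, then $U=E=\emptyset$, $w_{\{n\}}=1$ and $I=\Lambda$, and every step above applies as written.
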